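\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\Re}{{\rm Re}\,}
\renewcommand{\Im}{{\rm Im}\,}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\HP}{\mathbb{HP}}
\newcommand{\Se}{\widetilde\Sigma_e}
\newcommand{\Seo}{\widetilde\Sigma_e^\circ}
\newcommand{\Sm}{\widetilde\Sigma_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\begin{document}

\title[Spectral curves of constant mean curvature tori]{A recursion operator
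and the two spectral curves of a constant mean curvature torus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two complex curves are attached to an immersed torus $f\colon T^2\to\R^3$ of
constant mean curvature. The first comes from the integrable systems
description of such tori \cite{PS,Hitchin}. The Gauss map of $f$ determines
flat ${\bf SL}(2,\C)$--connections $\nabla^\mu$, $\mu\in\C_*$, and the
eigenlines of their holonomy form the \emph{eigenline spectral curve}
$\Sigma_e$, a double cover of the $\mu$--sphere. The second makes sense for
any conformal torus in $\R^3$ \cite{Taimanov,BLPP}. It is the
\emph{multiplier spectral curve} $\Sigma_m$, the set of Floquet multipliers
of a Dirac equation whose solutions are called holomorphic sections. Parallel
sections are holomorphic, so taking eigenvalues defines a map $h$ from the
part of $\Sigma_e$ over $\C_*$ to $\Sigma_m$.

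The main theorem of Carberry, Leschke and Pedit \cite[Theorem~5.3]{CLP} says
that $\Sigma_m$ is connected, and that $h$ identifies the normalisation of
$\Sigma_e$ with a compactification of the normalisation of $\Sigma_m$. Two
things could go wrong: $\Sigma_m$ might have components which $h$ misses, and
$h$ might cover its image several times. In \cite{CLP} these are excluded by
the general theory of multiplier curves, namely by the description of their
ends and components and by the fact that a generic multiplier has only a line
of holomorphic sections. Both results rest on the asymptotic analysis of
families of Dirac operators by Bohle, Pedit and Pinkall \cite{BPP}. The ends
of $\Sigma_e$ are treated separately, using a finiteness theorem from
\cite{FLPP} and a power series of parallel endomorphisms as in
\cite{Hitchin}. Earlier, Taimanov \cite[Theorem~5]{Taimanov} had shown that
the sinh--Gordon curve is a component of the Floquet curve, and Bohle
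\cite{Bohle} had compared the corresponding curves for constrained Willmore
tori, also by means of \cite{BPP}.

This paper gives a proof which needs none of this theory. It rests on two
short lemmas. One provides an explicit differential operator $R$ on
holomorphic sections whose eigenvectors with eigenvalue $\mu$ are the
$\nabla^\mu$--parallel sections. The holomorphic sections with a given
multiplier form a finite dimensional $R$--invariant space. If this space is
non--zero it contains an eigenvector, and so $h$ is onto. The other lemma
says that a parallel section with multiplier has exponential growth rate
$\pm\sqrt\mu+O(1)$ for large $\mu$. It is proved by differentiating once at
the maximum of a periodic function. This one estimate shows that $\Sigma_e$
has finite genus and is branched over $0$ and $\infty$, and that $h$ is
proper and of degree one. Apart from the elementary theory of complex curves
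\cite{Forster}, we use only that an elliptic operator on a compact surface
has finite dimensional kernel, and that the image of a proper holomorphic map
is analytic. Even the fact that $\Sigma_m$ is a curve comes out of the proof.

The operator $R$ has classical roots. The sinh--Gordon equation describes
chains of Laplace transformations of period two, and $R$ amounts to going
once round such a chain. The action of Laplace transformations on Bloch
functions was studied by Novikov and Veselov \cite{NV}. The use of finite
dimensional elliptic kernels to obtain algebraic information about constant
mean curvature tori goes back to Pinkall and Sterling \cite{PS}; see also
\cite[Section~6.3]{FLPP}. What appears to be new is the comparison of the two
curves through the eigenvectors of $R$ and the growth rate.

The theorem is Theorem~\ref{thm:main} below, and its proof is complete at
that point. The remainder of the paper gives direct proofs of its companions
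in \cite{CLP}: the kernel and eigenline bundles agree, $\Sigma_m$ is
singular, and the Darboux transforms parametrised by the spectral curve have
constant mean curvature and tend to $f$ at its two ends.

\section{Constant mean curvature surfaces}
\label{sec:cmc}

We use the conventions of \cite{BFLPP,CLP}. Let $f\colon M\to\R^3=\Im\H$ be a
conformal immersion with Gauss map $N$, so that $*df=Ndf=-dfN$, where
$*dz=i\,dz$ for a holomorphic coordinate $z$. Put $g=f+N$. Then $f$ has mean
curvature $1$ if and only if
\begin{equation}\label{eq:cmc}
*dg=-Ndg\,,
\end{equation}
and we assume this from now on. The form $dg$ anticommutes with $N$, and its
zeros are the umbilics of $f$. Comparing types gives $dg\wedge df=0$, and
hence $d{*df}=dN\wedge df=-df\wedge df$.

We regard $\H$ as $\C^2$, with complex scalars acting from the right. The
trivial bundle $\underline\H$, which is the bundle $V/L$ of \cite{CLP}, is the
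sum of the line bundles
\[
E=\{\phi\mid N\phi=\phi i\}\quad\text{and}\quad
Ej=\{\phi\mid N\phi=-\phi i\}\,.
\]
Write left multiplication by $\omega=-\frac12{*df}$ as $A\,dz+B\,d\bar z$,
with complex linear endomorphisms $A$ and $B$. Since
$*\omega=N\omega=-\omega N$ and $f$ is immersed,
\[
\ker A=\im A=E\,,\qquad \ker B=\im B=Ej\,.
\]
In particular $A^2=B^2=0$. The equations $d{*\omega}=0$ and
$d\omega=2\,\omega\wedge\omega$ say that $B_z=-A_{\bar z}=[A,B]$. Therefore the
differential operators $X=\del_z-A$ and $Y=\del_{\bar z}-B$ satisfy
\begin{equation}\label{eq:comm}
[Y,A]=0\,,\qquad [X,B]=0\,,\qquad [X,Y]=[B,A]\,.
\end{equation}
These relations express the flatness, for all $\mu\in\C_*$, of the connections
\[
\nabla^\mu=d+(\mu-1)A\,dz+(\mu^{-1}-1)B\,d\bar z\,.
\]

A section $\alpha$ is $\nabla^\mu$--parallel if and only if
\begin{equation}\label{eq:parallel}
(X+\mu A)\alpha=0\,,\qquad (\mu Y+B)\alpha=0\,.
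\end{equation}
It is called \emph{holomorphic} if it solves the elliptic equation
$*d\alpha=Nd\alpha$. This means $\alpha_z\in E$ and $\alpha_{\bar z}\in Ej$,
that is,
\begin{equation}\label{eq:hol}
AX\alpha=0\,,\qquad BY\alpha=0\,.
\end{equation}
Thus parallel sections are holomorphic. The antilinear map
$\alpha\mapsto\alpha j$ exchanges the pairs $(A,X)$ and $(B,Y)$, so it takes
parallel sections of $\nabla^\mu$ to parallel sections of $\nabla^{1/\bar\mu}$.

Now let $M=T^2=\C/\Gamma$, and let $z$ be the coordinate of $\C$. (A compact
surface in $\R^3$ is not minimal, so the assumption that the constant mean
curvature equals $1$ is only a normalisation.) The absence of umbilics on a
torus takes the following form.

\begin{lemma}\label{lem:hopf}
The form $dg$ has no zeros, and after multiplying $z$ by a constant we have
the operator identity
\begin{equation}\label{eq:AXA}
AXA=A\,.
\end{equation}
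\end{lemma}

\begin{proof}
As $A^2=0$, the operator $AXA=AA_z=-A_zA$ is a bundle map which kills $E$ and
has values in $E$. So $AXA=qA$ for a function $q$ on $T^2$. By
\eqref{eq:comm},
\[
q_{\bar z}A=[Y,AXA]=A[A,B]A=0\,,
\]
and $q$ is constant. For a local section $\phi$ of $E$, the $dz$--part of the
derivative of $N\phi=\phi i$ reads $dg\,\phi=(\phi_zi-N\phi_z)\,dz$. Hence
$dg$ vanishes exactly where $\del_z$ preserves $E$, which is where $q$
vanishes. If $q=0$, then $g$ is constant and $f=g-N$ immerses the torus into
a sphere, which is impossible. Finally, replacing $z$ by $cz$ divides $q$ by
$c^2$.
\end{proof}

We fix such a coordinate, and generators $\gamma_1,\gamma_2$ of $\Gamma$. A
section $\alpha\colon\C\to\H$ on the universal cover has \emph{multiplier}
$h\in\Hom(\Gamma,\C_*)\cong\C_*^2$ if $\alpha(z+\gamma)=\alpha(z)h_\gamma$ for
all $\gamma\in\Gamma$. The \emph{growth rate} of $h$ is the complex number
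$k=k(h)$ with
\[
\log|h_\gamma|=\Re(k\gamma)\quad\text{for all }\gamma\in\Gamma\,.
\]
It is a fixed linear combination of $\log|h_{\gamma_1}|$ and
$\log|h_{\gamma_2}|$. Note that $k(h^{-1})=-k(h)$ and $k(\bar h)=k(h)$.

\section{The eigenline spectral curve}

All that we need to know about the ends of the eigenline curve follows from
one estimate.

\begin{lemma}\label{lem:growth}
There is a constant $C\geq1$ with the following property. If $|\mu|\geq1$ and
$\nabla^\mu$ has a non--zero parallel section with multiplier $h$, then
\[
|k(h)-\zeta|\leq C
\]
for one of the square roots $\zeta$ of $\mu$.
\end{lemma}

\begin{proof}
The bundles $Ej$ and $E$ over $T^2$ are isomorphic via $A$ and their sum is
trivial. So $E$ has degree zero, and it has a smooth section $e_1$ without
zeros. Put $e_2=Xe_1$. Then $Ae_2=e_1$ by \eqref{eq:AXA}, so that $e_1,e_2$
is a periodic frame, and $Ye_1\in E$ by \eqref{eq:comm}. For the given section
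$\alpha=e_1s+e_2t$, equations \eqref{eq:parallel} yield
\begin{align*}
s_z&=-\mu t+O(|t|)\,, & s_{\bar z}&=O(|s|+|t|)\,,\\
t_z&=-s+O(|t|)\,, & t_{\bar z}&=O(|s/\mu|+|t|)\,,
\end{align*}
where the implied constants are independent of $z$, $\mu$ and $\alpha$. Let
$\zeta^2=\mu$, and put $u_\pm=s\mp\zeta t$ and $m=\max(|u_+|,|u_-|)$. Since
$|s|\leq m$ and $|\zeta t|\leq m$, we obtain
\begin{equation}\label{eq:u}
(u_\pm)_z=\pm\zeta u_\pm+O(m)\,,\qquad (u_\pm)_{\bar z}=O(m)\,.
\end{equation}

Let $k=k(h)$. The function $m\,e^{-\Re(kz)}$ is periodic, so it has a positive
maximum at some point $z_0$. Let $u$ be one of $u_\pm$ with
$|u(z_0)|=m(z_0)$. Then $\log|u|^2-2\Re(kz)$ is also maximal at $z_0$.
Applying $\del_z$ at that point gives
\[
k=u_z/u+\overline{u_{\bar z}/u}=\pm\zeta+O(1)\,.\qedhere
\]
\end{proof}

Define the holonomy $H^\mu_\gamma\in{\bf SL}(2,\C)$ by
$\alpha(\gamma)=H^\mu_\gamma\alpha(0)$ for all $\nabla^\mu$--parallel
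$\alpha$. These matrices depend holomorphically on $\mu$. For fixed $\mu$ they
commute, so they have a common eigenvector, and the common eigenvectors are
the initial values of the parallel sections with multiplier. Let
\[
Z=\{\mu\in\C_*\mid (\tr H^\mu_{\gamma_1})^2=(\tr H^\mu_{\gamma_2})^2=4\}\,.
\]
For $\mu\notin Z$ there are exactly two common eigenlines, and their
multipliers are distinct and inverse to each other. For $\mu\in Z$ there is
only one multiplier, and it has values $\pm1$ and growth rate $0$. By
Lemma~\ref{lem:growth} and the symmetry $\mu\mapsto1/\bar\mu$, the analytic
set $Z\subset\C_*$ lies in the annulus $C^{-2}\leq|\mu|\leq C^2$. Hence $Z$ is
finite.

The eigenlines therefore form an unbranched double cover of $\C_*\setminus Z$
which has a unique completion to a smooth compact branched cover
$\mu\colon\Se\to\CP^1$. The eigenline spectral curve $\Sigma_e$ of \cite{CLP}
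is a possibly singular completion of the same cover, so \emph{$\Se$ is the
normalisation of $\Sigma_e$}. Put $\Seo=\mu^{-1}(\C_*)$. The eigenvalues
$h_\gamma^{\pm1}$ are bounded near the points over $Z$, so they extend to give
a holomorphic map
\[
h\colon\Seo\to\Hom(\Gamma,\C_*)\,.
\]
For every $\mu\in\C_*$, the values of $h$ over $\mu$ are precisely the
multipliers of non--zero $\nabla^\mu$--parallel sections. (For $\mu\in Z$ both
are given by $h_{\gamma_i}=\frac12\tr H^\mu_{\gamma_i}$.) Multiplication by
$j$ induces an antiholomorphic involution $\rho$ of $\Se$ with
$\mu\circ\rho=1/\bar\mu$ and $h\circ\rho=\bar h$.

\begin{theorem}\label{thm:ends}
\leavevmode
\begin{enumerate}
\item The curve $\Se$ has a single point $P_\infty$ over $\infty$ and a single
point $P_0$ over $0$. In particular it is connected.
\item The function $k\circ h\colon\Seo\to\C$ tends to infinity at $P_0$ and
$P_\infty$. In particular $h$ is proper.
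\item There are punctured neighbourhoods $U_\infty$ of $P_\infty$ and $U_0$ of
$P_0$ such that $k\circ h$ is injective with positive Jacobian on $U_\infty$,
and has negative Jacobian on $U_0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $|\mu(x)|>C^2$, then exactly one square root $\zeta(x)$ of $\mu(x)$
satisfies $|k(h(x))-\zeta(x)|\leq C$. By uniqueness $\zeta$ is continuous,
hence holomorphic. It takes opposite values on the two sheets, because
$k\circ h$ does. So $\zeta$ identifies this part of $\Seo$ with
$\{|\zeta|>C\}$, which proves (i) and (ii) over $\infty$.

The function $k\circ h-\zeta$ is harmonic and bounded. Its singularity at
$P_\infty$ is thus removable, and
\[
k\circ h=\zeta+\kappa(1/\zeta)
\]
with $\kappa$ smooth near $0$. For large $r$ the map
$\zeta\mapsto\kappa(1/\zeta)$ has Lipschitz constant less than $1$ on
$U_\infty=\{|\zeta|>r\}$, and this gives (iii) on $U_\infty$. The statements
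over $0$ follow with $U_0=\rho(U_\infty)$, since $\rho$ preserves $k\circ h$
and reverses orientation.
\end{proof}

\section{The multiplier spectral curve}

Let $H^0_h$ be the complex vector space of holomorphic sections with
multiplier $h$. It is finite dimensional, being the kernel of an elliptic
operator on a vector bundle over $T^2$.

\begin{definition}
The \emph{multiplier spectral curve} of $f$ is the set
\[
\Sigma_m=\{h\in\Hom(\Gamma,\C_*)\mid H^0_h\neq0\}\,.
\]
\end{definition}

A holomorphic section need not satisfy \eqref{eq:parallel} for any number
$\mu$. It does satisfy these equations once $\mu$ is replaced by an operator.

\begin{lemma}\label{lem:R}
For every holomorphic section $\alpha\colon\C\to\H$ there is a unique
holomorphic section $R\alpha$ with
\begin{equation}\label{eq:R}
X\alpha+AR\alpha=0\,,\qquad YR\alpha+B\alpha=0\,.
\end{equation}
The operator $R$ is complex linear and injective, and it preserves each space
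$H^0_h$. Its eigenvectors with eigenvalue $\mu$ are the non--zero
$\nabla^\mu$--parallel sections.
\end{lemma}

\begin{proof}
First note that for any smooth section $\eta$,
\begin{equation}\label{eq:test}
A\eta=AX\eta=0\quad\text{implies}\quad\eta=0\,.
\end{equation}
Indeed, we can write $\eta=A\xi$, and then $\eta=AXA\xi=AX\eta=0$. Applied to
the difference of two candidates for $R\alpha$, this proves uniqueness.

By \eqref{eq:hol} we have $X\alpha\in E$, so $X\alpha=-A\xi$ for a smooth
section $\xi$. Put
\[
R\alpha=\xi-AX\xi\,.
\]
Then $AR\alpha=-X\alpha$, and $AXR\alpha=0$ by \eqref{eq:AXA}. We apply
\eqref{eq:test} to $\eta=YR\alpha+B\alpha$. By \eqref{eq:comm},
\[
A\eta=(AB-YX)\alpha=(BA-XY)\alpha\,.
\]
The right hand side is killed by $B$, because $BXY\alpha=XBY\alpha=0$. So
$A\eta$ lies in $E\cap Ej=0$. Using \eqref{eq:comm} once more,
\[
AX\eta=Y(AXR\alpha)+AB(AR\alpha+X\alpha)=0\,.
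\]
Hence $\eta=0$, which proves \eqref{eq:R}. It follows that $BYR\alpha=0$, so
$R\alpha$ is holomorphic.

By uniqueness $R$ is complex linear and commutes with translation by $\Gamma$,
so it preserves $H^0_h$. If $R\alpha=0$, then $B\alpha=BY\alpha=0$, and
\eqref{eq:test} applied to $\alpha j$ gives $\alpha=0$. The last assertion
follows by comparing \eqref{eq:R} with \eqref{eq:parallel}.
\end{proof}

\begin{theorem}[{\cite[Theorem~5.3]{CLP}}]\label{thm:main}
Let $f\colon T^2\to\R^3$ be an immersed torus of constant mean curvature. Then
$\Sigma_m$ is an irreducible, hence connected, analytic curve, and $h$ lifts
to a biholomorphism
\[
\tilde h\colon\Seo\to\Sm
\]
onto its normalisation. Consequently two points complete $\Sm$ to a compact
Riemann surface, and $\tilde h$ extends to a biholomorphism from the
normalisation $\Se$ of the eigenline spectral curve onto this surface.
\end{theorem}

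\begin{proof}
Parallel sections are holomorphic, so $h(\Seo)\subset\Sigma_m$. Conversely,
the holomorphic sections with a given multiplier in $\Sigma_m$ form a
non--zero finite dimensional space. The operator $R$ has an eigenvector in it,
and by Lemma~\ref{lem:R} this is parallel for some $\mu\in\C_*$. Thus
\[
h(\Seo)=\Sigma_m\,.
\]
By Theorem~\ref{thm:ends}, $h$ is proper and $\Seo$ is connected. The image of
a proper holomorphic map is analytic by Remmert's theorem \cite{GR}, so
$\Sigma_m$ is an irreducible analytic curve. The lift $\tilde h$ of $h$ is
then a proper non--constant holomorphic map between connected Riemann
surfaces, that is, a finite branched covering. It remains to show that its
degree is one.

Take $x\in U_\infty$ such that $|k(h(x))|$ exceeds the maximum of $|k\circ h|$
on the compact set $\Seo\setminus(U_0\cup U_\infty)$, and suppose that
$\tilde h(x')=\tilde h(x)$. Then $x'\in U_0\cup U_\infty$. Now $k\circ h$ is
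the composition of the holomorphic map $\tilde h$ with a smooth map
$\Sm\to\C$, so its Jacobian cannot have opposite signs at $x$ and $x'$. By
Theorem~\ref{thm:ends}\,(iii) we get first $x'\in U_\infty$ and then $x'=x$.
Hence all points in a non--empty open subset of $\Sm$ have exactly one
preimage, and the degree is one.
\end{proof}

For $x\in\Seo$ with $\mu(x)\notin Z$, let $\mathcal E_x\subset H^0_{h(x)}$ be
the line of parallel sections given by $x$. The function $|h_{\gamma_1}|$ is
unbounded on $U_\infty$, so $\Delta(\mu)=\tr H^\mu_{\gamma_1}$ is not constant
and the holomorphic matrix $H^{\mu(x)}_{\gamma_1}-h_{\gamma_1}(x)$ has generic
rank one. Its kernel line, and with it $\mathcal E_x$, therefore extends
holomorphically to all of $\Seo$. This is the \emph{eigenline bundle}, and it
satisfies $\mathcal E_{\rho(x)}=\mathcal E_xj$. The \emph{kernel bundle} of
\cite{BLPP} is the holomorphic family of lines of sections over $\Sm$ whose
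generic member is $H^0_h$.

\begin{corollary}
We have $H^0_{h(x)}=\mathcal E_x$ for all $x$ outside a discrete subset of
$\Seo$, so $\tilde h$ identifies the eigenline bundle with the kernel bundle.
The curve $\Sigma_m$ is singular at the trivial multiplier.
\end{corollary}

\begin{proof}
Outside a discrete set, $x$ is the only preimage of $h(x)$, and $\mu=\mu(x)$
satisfies $\mu\notin Z$ and $\Delta'(\mu)\neq0$. Then $\mathcal E_x=\alpha_0\C$
is the only eigenline of $R$ in $H^0_{h(x)}$. If this space were larger, it
would contain a section $\alpha_1$ with $R\alpha_1=\alpha_1\mu+\alpha_0$. By
\eqref{eq:R} the section $\alpha_0+\alpha_1\epsilon$, which has multiplier
$h(x)$, would be $\nabla^{\mu+\epsilon}$--parallel up to $O(\epsilon^2)$.
Writing $w=h_{\gamma_1}(x)$, we would get
\[
w^2-\Delta(\mu+\epsilon)w+1=\det(H^{\mu+\epsilon}_{\gamma_1}-w)=O(\epsilon^2)\,,
\]
contrary to $\Delta'(\mu)\neq0$.

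Now let $\mu(x)=1$. As $\nabla^1=d$, both $x$ and $\rho(x)$ have trivial
multiplier. They are distinct because no complex line is invariant under $j$.
So the normalisation of $\Sigma_m$ has two points over this multiplier.
\end{proof}

\section{Darboux transforms}

A holomorphic section $\alpha$ determines a quaternion valued function $\beta$
by $d\alpha=-df\beta$. Its \emph{prolongation} is
\[
\widehat\alpha=\begin{pmatrix}\alpha\\0\end{pmatrix}+\psi\beta\,,\qquad
\psi=\begin{pmatrix}f\\1\end{pmatrix},
\]
and the map $\widehat f=\widehat\alpha\H$ into $\HP^1=S^4$ is a \emph{Darboux
transform} of $f$ \cite{BLPP}. In the affine chart,
$\widehat f=f+\alpha\beta^{-1}$. If $\alpha\neq0$ is $\nabla^\mu$--parallel,
then $\widehat f$ is called a \emph{$\mu$--Darboux transform}. For $\mu=1$ it
is the point at infinity. For $\mu\neq1$ put
\[
c=i\,\frac{\mu+1}{\mu-1}\,,\qquad
\lambda=\frac1{1+c^2}=-\frac{(\mu-1)^2}{4\mu}\,.
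\]
Checking separately on $E$ and $Ej$ shows that
\begin{equation}\label{eq:quat}
\nabla^\mu\alpha=d\alpha+df\,(\alpha c-N\alpha)\lambda\,.
\end{equation}

The next result is local, and $M$ may be any Riemann surface. The proof is a
quaternionic calculation in the manner of \cite{HP,BDLQ}. The linear system
for $(\alpha,\beta)$ which appears in it is that of the isothermic surface $f$
with complex parameter $\lambda$; see \cite{Leschke}.

\begin{theorem}[{\cite[Theorem~3.6]{CLP}}]\label{thm:cmc}
Let $f\colon M\to\R^3$ have mean curvature $1$, and let $\widehat f$ be a
$\mu$--Darboux transform with $\mu\neq1$. Then
$\widehat f=g+\beta c\beta^{-1}$. In particular $\Re\widehat f$ is constant,
and $\widehat f=g+\cot\frac\theta2$ for $\mu=e^{i\theta}$. The differential of
$\widehat f$ vanishes at the umbilics of $f$, and elsewhere $\Im\widehat f$ is
a conformal immersion of mean curvature $1$.
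\end{theorem}

\begin{proof}
By \eqref{eq:quat} we have $\beta=(\alpha c-N\alpha)\lambda$, and so
$\alpha=N\beta+\beta c$. Hence $\beta$, like $\alpha$, has no zeros, and
$T=\alpha\beta^{-1}=N+\beta c\beta^{-1}$. This gives the formula for
$\widehat f=f+T$. Next,
\[
d\beta=\bigl(-df(\beta c+N\beta)-dN\alpha\bigr)\lambda=-dg\,\alpha\lambda\,,
\]
so that $d\widehat f=T\sigma$ with $\sigma=dg\,\alpha\lambda\beta^{-1}$. By
\eqref{eq:cmc} we get $*d\widehat f=\widehat Nd\widehat f$ for
$\widehat N=-TNT^{-1}$. Thus, where $dg\neq0$, the map $\Im\widehat f$ is a
conformal immersion with Gauss map $\widehat N$. Since
\[
\sigma(T-N)+N\sigma=dg\,(\alpha c-N\alpha)\lambda\beta^{-1}=dg
\]
and $T^{-1}dT=\sigma-T^{-1}df$, we find
\begin{align*}
T^{-1}(d\widehat f+d\widehat N)T&=\sigma T-dN-[\sigma-T^{-1}df,N]\\
&=(1-T^{-1}N-NT^{-1})\,df\,.
\end{align*}
The factor in front of $df$ commutes with $N$, so $*$ acts on this form as
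left multiplication by $N$. After conjugation by $T$ this is \eqref{eq:cmc}
for $\widehat f$ and $\widehat N$.
\end{proof}

We return to the torus. Prolonging the sections in $\mathcal E_x$ gives complex
lines $\widehat{\mathcal E}_x(p)\subset\H^2=\C^4$, for $p\in T^2$, which
depend holomorphically on $x\in\Seo$. The Darboux transforms
$\widehat f^x=\widehat{\mathcal E}_x\H$ are defined on $T^2$. By
Lemma~\ref{lem:hopf} and Theorem~\ref{thm:cmc}, those with $\mu(x)\neq1$ are
immersed constant mean curvature tori in translates of $\R^3$. The original
torus is found at the two points added in Theorem~\ref{thm:main}.

\begin{theorem}[{\cite[Theorem~6.1]{CLP}}]
Uniformly on $T^2$ we have $\mathcal E_x\to E$ and
$\widehat{\mathcal E}_x\to\psi Ej$ as $x\to P_\infty$, and
$\mathcal E_x\to Ej$ and $\widehat{\mathcal E}_x\to\psi E$ as $x\to P_0$.
Hence $x\mapsto\widehat{\mathcal E}_x(p)$ extends to a holomorphic map
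$\Se\to\CP^3$ for every $p\in T^2$, and $\widehat f^x$ tends to $f$ at $P_0$
and $P_\infty$.
\end{theorem}

\begin{proof}
By the symmetry $\rho$ it suffices to consider $P_\infty$. Let $\alpha$ span
$\mathcal E_x$, and use the notation of the proof of Lemma~\ref{lem:growth}
with $\zeta=\zeta(x)$. Fix $0<\epsilon<1$ and put
$F=|u_-|^2-\epsilon^2|u_+|^2$. Along any ray $z=p-\tau\bar\zeta/|\zeta|$,
$\tau\geq0$, equations \eqref{eq:u} give
\[
\frac{dF}{d\tau}=2|\zeta|\bigl(|u_-|^2+\epsilon^2|u_+|^2\bigr)+O(m^2)\,.
\]
This is positive once $|\zeta|$ is large enough, independently of $p$.
Moreover $F\to0$ along the ray, because $m\,e^{-\Re(kz)}$ is bounded and
$\Re(k\bar\zeta)>0$. Hence $F(p)<0$ for every $p$.

Therefore $u_-/u_+\to0$, or equivalently $s/(\zeta t)\to-1$, uniformly as
$x\to P_\infty$. In particular $\mathcal E_x\to E$ and $\alpha=O(|\zeta t|)$.
Evaluating $df\beta=-d\alpha$ on the constant vector field $1\in\C$ gives
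\[
df(1)\,\beta=\bigl((\mu-1)A+(\mu^{-1}-1)B\bigr)\alpha
=e_1\mu t+O(|\zeta t|)\,.
\]
So $\widehat\alpha\,(\mu t)^{-1}\to\psi\,df(1)^{-1}e_1$, and this vector spans
$\psi Ej$. Its quaternionic span is $\psi\H=f$. The holomorphic extension
follows from the removable singularity theorem.
\end{proof}

\end{document}
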